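# Short Proofs for Safe Bidding in Uniform Price Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a value-maximizing buyer who demands at most $M$ units in each of $T$ uniform price auctions and must meet a return-on-investment (RoI) constraint in every round. Golrezaei and Sahoo showed that such a buyer can efficiently learn the best *safe* strategy with $m$ bid-quantity pairs. They also showed that this strategy earns at least an $m/(2m')$ fraction of the value of any RoI-feasible strategy with $m'\ge m$ pairs, and that the fraction is tight.

We give a short, self-contained proof. It rests on one observation: a winning buyer either fills their last winning pair or pays that pair's bid. It follows that every feasible strategy with $m'$ pairs is matched, round by round, by a safe strategy with $2m'$ pairs. A single hard instance shows that all three ratios of Golrezaei and Sahoo are tight. We also reprove their regret bounds, and improve the bandit bound from $\widetilde O(M^2m^{3/2}\sqrt T)$ to $\widetilde O(M^{3/2}\sqrt{mT})$.

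## 1. Introduction

A uniform price auction awards $K$ identical units to the $K$ highest bids and charges every winner the lowest accepted bid per unit. The format is used to sell emission permits, government debt and electricity. Buyers usually describe their demand with a few bid-quantity pairs.

Golrezaei and Sahoo (2025), henceforth [GS], study a buyer who maximizes value and may never pay more than the value received in a round. Since the competing bids are unknown, the buyer uses *safe* strategies, which meet this constraint whatever the competitors do. The central result of [GS] is that the best safe strategy can be learned and that it earns an exactly determined fraction, the *richness ratio*, of what a less restricted clairvoyant earns. This paper gives a simpler proof of that result.

### 1.1. Our Contributions

**Safe Bidding Strategies (Section 3).** We rederive the characterization of safe strategies [GS, Theorems 3.1 and 3.2] and index the undominated ones by sets of quantities.

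**Learning Safe Bidding Strategies (Section 4).** We write the buyer's loss as a sum over units. One calculation then gives the full-information bound and a stronger form of the bandit bound [GS, Theorems 4.3 and 4.4]. The $\Omega(M\sqrt T)$ lower bound [GS, Theorem 4.5] follows from two moments of a binomial variable.

**Richer Classes of Strategies for the Clairvoyant (Section 5).** Our main theorem, Theorem 5.1, gives the tight richness ratio against a clairvoyant who uses

- (a) feasible strategies with at most $m$ pairs, where it is $1/2$;
- (b) safe strategies with at most $m'\ge m$ pairs, where it is $m/m'$;
- (c) feasible strategies with at most $m'\ge m$ pairs, where it is $m/(2m')$.

These are Theorems 5.3–5.5 of [GS]. Their proof of (a) chooses between two candidate quantities for each pair. It analyzes the best of these $2^m$ choices through a decomposition lemma, two allocation lemmas and an exchange argument. A separate argument gives (b), the two are multiplied to give (c), and tightness takes three constructions.

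We keep both candidates for every pair, and then retain the $m$ most valuable candidates overall. This proves (a), (b) and (c) together, without those lemmas. One construction proves tightness in every case.

No result of [GS] is used in our proofs. We do not treat the model extensions in their Section 6.

### 1.2. Managerial Insights

1. The cost of safety can be removed by doubling the number of pairs. With $2m$ pairs, the buyer can learn to compete with the full value of the best feasible $m$-pair strategy.
2. The number of units won in each round is enough feedback for this purpose.

### 1.3. Related Work

**Value Maximizers and RoI Constraints.** The model, the safe strategies and the three ratios are due to [GS], whose proofs are the only earlier ones we know. We retain three of their ideas: distinguishing rounds by whether the last winning pair is filled, keeping the most valuable pairs of a long strategy, and using geometrically spaced quantities in hard instances. The new ingredients are the round-by-round comparison with $2m'$ safe pairs and the common hard instance.

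**Multi-unit Auctions.** Bidding with a single pair was studied by de Keijzer et al. (2013). Our selection step and our geometric scales also have a counterpart in Hart and Nisan (2013). They show that a menu with $m$ entries earns at most $m$ times the revenue of the best single entry, and that this is tight.

**Data-Driven Methods in Auctions.** The tools in Section 4 are known. We use exponential weights (Freund and Schapire, 1997; Auer et al., 2002) and sample paths by dynamic programming (Takimoto and Warmuth, 2003; György et al., 2007), on essentially the graph of [GS]. Related algorithms for multi-unit auctions appear in Brânzei et al. (2023), Potfer et al. (2025) and Golrezaei and Sahoo (2026). Estimating rewards unit by unit comes from work of Galgana and Golrezaei (2023) on pay-as-bid auctions. Our regret lower bound adapts the standard random-loss argument for experts (Cesa-Bianchi and Lugosi, 2006).

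## 2. Model

**Preliminaries.** Each auction sells $K$ units. The buyer has marginal values $1\ge v_1\ge\dots\ge v_M>0$, where $M\le K$. Put
$$W_k=v_1+\dots+v_k,\qquad w_k=W_k/k,\qquad W_0=0.$$
The averages $w_k$ are non-increasing. As in [GS], the target RoI is absorbed by rescaling the values.

### 2.1. Auction Format and Bidders' Behavior

**Bidding Language.** A strategy with $r$ pairs is $\mathbf b=\langle(b_1,q_1),\dots,(b_r,q_r)\rangle$, where $b_1>\dots>b_r>0$ and the $q_j$ are positive integers. Write $Q_j=q_1+\dots+q_j$, with $Q_0=0$ and $Q_r\le M$. The bid on unit $k$ is $b(k)=b_j$ for $Q_{j-1}<k\le Q_j$. For $k>Q_r$ there is no bid, and we write $b(k)=-\infty$.

**Allocation and Payment Rule.** Let $c_t(1)\le\dots\le c_t(K)$ be the $K$ highest competing bids in round $t$, padded with zeros if necessary, and put $c_t(K+1)=+\infty$. Ties favor the buyer, as in [GS]. The buyer's $k$-th bid is accepted exactly when at most $K-k$ competing bids exceed it. Thus
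$$\text{unit } k \text{ is won in round } t\iff b(k)\ge c_t(k).\tag{1}$$
The units won form an initial segment $\{1,\dots,x\}$, and the buyer receives value $V_t(\mathbf b)=W_x$. If $x\ge1$, the accepted bids are $b(1),\dots,b(x)$ and $c_t(x+1),\dots,c_t(K)$. The price per unit is therefore
$$p=\min\{b(x),\,c_t(x+1)\}\ \ge\ c_t(x).\tag{2}$$

**Bidders' Behavior.** The RoI constraint requires $px\le W_x$, that is, $x=0$ or $p\le w_x$. A strategy is *feasible* for the history $(c_t)_{t\in[T]}$ if it meets the constraint in every round. It is *safe* if it is feasible for every history. We write $\mathscr F_m$ for the strategies with at most $m$ pairs that are feasible for the given history.

### 2.2. Objective and Performance Metric

The history is fixed in advance and is unknown to the buyer. In round $t$, the buyer submits a strategy $\mathbf b^t$ from the class $\mathscr U_m^\star$ of undominated safe strategies with at most $m$ pairs, described in Section 3. The buyer then observes all bids (*full information*) or only their own allocation and payment (*bandit feedback*).

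With $V(\mathbf b)=\sum_tV_t(\mathbf b)$, the regret is
$$\mathsf{REG}=\max_{\mathbf b\in\mathscr U_m^\star}V(\mathbf b)-\mathbb E\sum_{t=1}^TV_t(\mathbf b^t).$$

## 3. Safe Bidding Strategies

For a nonempty set $S\subseteq[M]$ and a unit $k\in[M]$, let $S[k]$ be the least element of $S\cup\{M+1\}$ that is at least $k$. Define the strategy $\mathbf b_S$ by
$$b_S(k)=w_{S[k]},\qquad\text{where } w_{M+1}:=-\infty.$$
It has at most $|S|$ pairs. Put
$$\mathscr U_m^\star=\{\mathbf b_S:1\le|S|\le m\}.$$
Equivalently, as in [GS], this class consists of the strategies with at most $m$ pairs in which $b_j=w_{Q_j}$ for every $j$.

**Proposition 3.1.** *A strategy is safe if and only if $b(k)\le w_k$ for all $k\in[M]$. In particular, every $\mathbf b_S$ is safe. For every safe strategy with at most $m$ pairs, some member of $\mathscr U_m^\star$ wins at least as many units against all competing bids.*

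*Proof.* If $b(k)\le w_k$ for all $k$, then (2) gives $p\le b(x)\le w_x$. Conversely, suppose that $b(k)>w_k$. Let the $k$ lowest of the $K$ competing bids be $0$, and let the others exceed $b(1)$. The buyer wins exactly $k$ units at price $b(k)$ and violates the constraint.

Finally, a safe strategy has $b_j\le w_{Q_j}$ for all $j$. So $\mathbf b_S$ with $S=\{Q_1,\dots,Q_r\}$ bids at least as much on every unit. ∎

If $s\in S$ and $x\le s$, then $b_S(x)\ge w_s$. Hence (1) gives the following fact:
$$s\in S,\quad x\le s,\quad w_s\ge c_t(x)\quad\Longrightarrow\quad \mathbf b_S\text{ wins at least }x\text{ units in round }t.\tag{3}$$

## 4. Learning Safe Bidding Strategies

We assume $M\ge2$, since otherwise $\mathscr U_m^\star$ has one element. The proofs for this section are in Appendix A. The proof of Theorem 5.1 does not depend on them.

### 4.1. Offline Setting

Consider tables $L(k,s)$ indexed by $k\in[M]$ and $k\le s\le M+1$, and write
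$$L(S)=\sum_{k=1}^ML(k,S[k]).$$
Let $\ell_t(k,s)=v_k\,\mathbb I[w_s<c_t(k)]$, the value lost on unit $k$ by bidding $w_s$ for it. By (1),
$$\ell_t(S)=W_M-V_t(\mathbf b_S).$$
The offline problem is thus to minimize $L(S)$ for $L=\sum_t\ell_t$.

**Lemma 4.1.** *Let a table $L$ and $\eta>0$ be given, and let $S$ range over the sets with $1\le|S|\le m$. With $O(mM^2)$ time and space, one can minimize $L(S)$, sample from the distribution $P(S)\propto e^{-\eta L(S)}$, and compute all the probabilities $\pi(k,s)=P(S[k]=s)$.*

### 4.2. Online Setting

**Algorithm 1.** In each round $t$:

1. Put $L_t=\sum_{\tau<t}\widehat\ell_\tau$. Draw $S_t$ from $P_t(S)\propto e^{-\eta L_t(S)}$, and let $\pi_t(k,s)=P_t(S[k]=s)$.
2. Submit $\mathbf b_{S_t}$, and let $x_t$ be the number of units won.
3. Under full information, set $\widehat\ell_t=\ell_t$. Under bandit feedback, set
$$\widehat\ell_t(k,S_t[k])=\frac{v_k\,\mathbb I[k>x_t]}{\pi_t(k,S_t[k])}\qquad(k\in[M]),$$
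and set all other entries of $\widehat\ell_t$ to zero.

Under full information, this is the Hedge algorithm used in [GS]. The bandit estimator is different from theirs.

**Theorem 4.2.** *Algorithm 1 uses $O(mM^2)$ time and space per round. For a suitable $\eta$, it achieves*
$$\mathsf{REG}\le M\sqrt{2mT\ln M}$$
*under full information, and*
$$\mathsf{REG}\le M^{3/2}\sqrt{2mT\ln M}$$
*under bandit feedback.*

**Theorem 4.3.** *Let $m=1$ and $M\ge2$. There are a valuation curve and a distribution over histories for which every learning algorithm has $\mathbb E[\mathsf{REG}]\ge M\sqrt T/15$, even under full information.*

## 5. Competing Against Richer Classes of Bidding Strategies

Suppose that the clairvoyant chooses from a class $\mathscr B_c$. The *richness ratio* of this class is
$$\alpha=\inf\ \frac{\max_{\mathbf b\in\mathscr U_m^\star}V(\mathbf b)}{\max_{\mathbf b\in\mathscr B_c}V(\mathbf b)},$$
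where the infimum is over all valuation curves and histories with a positive denominator.

**Theorem 5.1 (Main theorem).** *Let $m,m'\ge 1$. Take either $\mathscr B_c=\mathscr U^\star_{m'}$ and $n=m'$, or $\mathscr B_c=\mathscr F_{m'}$ and $n=2m'$. Suppose that $m\le n$.*

*(i) For every valuation curve, every history and every $\mathbf b\in\mathscr B_c$, some $\mathbf b_S\in\mathscr U_m^\star$ satisfies $V(\mathbf b_S)\ge\frac mn V(\mathbf b)$.*

*(ii) For every $\delta>0$, there are a valuation curve and a history for which*
$$\frac{\max_{\mathbf b\in\mathscr B_c}V(\mathbf b)}{\max_{\mathbf b\in\mathscr U_m^\star}V(\mathbf b)}\ge\frac nm-\delta.$$

*Hence $\alpha=m/n$. In particular, for $m'\ge m$, the richness ratios of $\mathscr F_m$, $\mathscr U^\star_{m'}$ and $\mathscr F_{m'}$ are $1/2$, $m/m'$ and $m/(2m')$.*

Part (i) and the definition of regret give the online guarantee.

**Corollary 5.2.** *In the setting of Theorem 5.1, the approximate regret of Algorithm 1,*
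$$\frac mn\max_{\mathbf b\in\mathscr B_c}V(\mathbf b)-\mathbb E\sum_{t=1}^TV_t(\mathbf b^t),$$
*is at most $\mathsf{REG}$, and so satisfies the bounds of Theorem 4.2.*

### 5.1. Proof of Theorem 5.1(i)

Let $\mathbf b=\langle(b_1,q_1),\dots,(b_r,q_r)\rangle\in\mathscr B_c$, and suppose that it wins $x_t$ units in round $t$.

**Step 1. At Most Two Candidates per Pair.** Let $R_j$ be the largest $k\in[M]$ with $w_k\ge b_j$, if there is one. This is the largest quantity the buyer can afford at price $b_j$. Let $C$ consist of all the $Q_j$ and, when $\mathscr B_c=\mathscr F_{m'}$, all the $R_j$ as well. Then $|C|\le n$.

We claim that for every round $t$ with $x=x_t\ge1$, there is an $s\in C$ such that
$$x\le s\qquad\text{and}\qquad w_s\ge c_t(x).\tag{4}$$
Choose $j$ with $Q_{j-1}<x\le Q_j$. Since unit $x$ is won, $b_j\ge c_t(x)$. If $\mathscr B_c=\mathscr U^\star_{m'}$, then $w_{Q_j}=b_j$, so $s=Q_j$ works. If $\mathscr B_c=\mathscr F_{m'}$, there are two cases.

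- *The pair is filled: $x=Q_j$.* Feasibility and (2) give $w_x\ge p\ge c_t(x)$. Take $s=Q_j$.
- *The pair is not filled: $x<Q_j$.* The bid $b_j$ lost on unit $x+1$, so $c_t(x+1)>b_j$ and the price is $b_j$. Feasibility gives $w_x\ge b_j$. Hence $R_j$ exists, $x\le R_j$, and $w_{R_j}\ge b_j\ge c_t(x)$. Take $s=R_j$.

**Step 2. Keeping the Best $m$ Candidates.** In each round with $x_t\ge1$, charge the value $W_{x_t}$ to one element $s\in C$ satisfying (4). The charges sum to $V(\mathbf b)$. Let $S$ consist of the $m$ elements of $C$ with the largest total charges, or all of $C$ if $|C|\le m$. These elements carry at least $\frac mnV(\mathbf b)$.

By (3), $\mathbf b_S$ earns at least $W_{x_t}$ in every round charged to an element of $S$. Therefore $V(\mathbf b_S)\ge\frac mnV(\mathbf b)$. ∎

Taking $S=C$ shows that every feasible strategy with $m'$ pairs is matched in every round by a safe strategy with at most $2m'$ pairs.

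### 5.2. Tight Lower Bound: Proof of Theorem 5.1(ii)

**The Instance.** Take $\mathbf v=(1,\frac12,\dots,\frac12)$. Then $W_k=(k+1)/2$, and $w_k$ is strictly decreasing. Fix an integer $N\ge2$. For $i\in[n]$, put $a_i=2N^i-1$, so that $W_{a_i}=N^i$. Let $K=M=a_n+1$, and choose numbers $u_i$ with
$$w_{a_i+1}<u_i<w_{a_i}.$$
Then $u_1>\dots>u_n$. For each $i\in[n]$, the history contains $N^{n-i}$ rounds of *type $i$*, with competing bids
$$c(k)=\begin{cases}u_i,&1\le k\le a_i,\\ w_{a_i},&a_i<k\le K.\end{cases}$$

**The Clairvoyant's Value.** We show that the clairvoyant can win $a_i$ units in every round of type $i$, and so earns at least
$$\sum_{i=1}^nN^{n-i}N^i=nN^n.$$

If $\mathscr B_c=\mathscr U^\star_{m'}$, use $\mathbf b_S$ with $S=\{a_1,\dots,a_n\}$ and apply (3).

If $\mathscr B_c=\mathscr F_{m'}$, bid $u_{2j-1}$ on the units $a_{2j-2}<k\le a_{2j}$ for each $j\in[m']$, where $a_0=0$. This strategy has $m'$ pairs, and for every $i\in[n]$ it satisfies
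$$b(a_i)\ge u_i,\qquad b(a_i+1)\le u_i<w_{a_i}.$$
In a round of type $i$, it therefore wins exactly $a_i$ units, at a price of at most $c(a_i+1)=w_{a_i}$. So it is feasible.

**The Buyer's Value.** Let $|S|\le m$. Suppose that $\mathbf b_S$ wins $x\ge1$ units in a round of type $i$, and put $s=S[x]\in S$. Then $w_s\ge c(x)\ge u_i>w_{a_i+1}$, so $x\le s\le a_i$. Consequently,
$$V(\mathbf b_S)\le\sum_{s\in S}W_s\sum_{i:\,a_i\ge s}N^{n-i}.$$
Consider an $s$ whose inner sum is nonempty, and let $i$ be the first index in that sum. Then $W_s\le N^i$, and the inner sum is at most $N^{n-i}/(1-1/N)$. Hence
$$V(\mathbf b_S)\le \frac{mN^n}{1-1/N}.$$

The ratio in (ii) is therefore at least $\frac nm(1-\frac1N)$. Choosing $N\ge n/(m\delta)$ completes the proof. ∎

**Remark 5.3.** The instance depends on $\delta$, as do the constructions in [GS]. This is unavoidable when $m<n$. If an instance attained the ratio $n/m$, then Step 2 would force $C$ to have $n$ elements with equal positive charges. Let $S$ consist of the $m$ smallest. Then $\mathbf b_S$ earns their charges and also wins a unit in a round charged to $\max C$, so it earns more than $\frac mnV(\mathbf b)$, a contradiction.

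## 6. Conclusion and Open Problems

The richness ratio comes from a count. Each safe pair of the clairvoyant is accounted for by one quantity, each feasible pair by two, and the buyer can keep $m$ of these quantities.

The optimal regret remains open. Our upper bounds exceed the $\Omega(M\sqrt T)$ lower bound by a factor of order $\sqrt{m\ln M}$ under full information and $\sqrt{mM\ln M}$ under bandit feedback. Algorithm 1 ignores the clearing price, and using it might narrow the second gap.

## Appendix A. Omitted Proofs from Section 4

### A.1. Proof of Lemma 4.1

Encode $S=\{z_1<\dots<z_r\}$ as a walk $z_0,\dots,z_{m+1}$ by putting $z_0=0$ and $z_j=M+1$ for $j>r$. The allowed steps are $y\to s$ with $0\le y<s\le M+1$, except $0\to M+1$, together with the loop at $M+1$. The sets under consideration correspond exactly to the walks of $m+1$ allowed steps from $0$ to $M+1$.

For an allowed step, put
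$$A(y,s)=\exp\Big(-\eta\sum_{y<k\le\min(s,M)}L(k,s)\Big),$$
and put $A(y,s)=0$ otherwise. Then $e^{-\eta L(S)}=\prod_{j=1}^{m+1}A(z_{j-1},z_j)$. Compute
$$\Gamma_{m+1}(y)=\mathbb I[y=M+1],\qquad\Gamma_{j-1}(y)=\sum_sA(y,s)\Gamma_j(s).$$
Starting from $z_0=0$, draw $z_j=s$ with probability $A(z_{j-1},s)\Gamma_j(s)/\Gamma_{j-1}(z_{j-1})$. The product of these probabilities telescopes to $e^{-\eta L(S)}/\Gamma_0(0)$, as required.

A forward pass through this Markov chain gives all the probabilities $P(z_{j-1}=y,\,z_j=s)$. For $k\le s$, summing them over $j$ and over $y<k$ gives $\pi(k,s)$. Replacing the sum by a maximum in the recursion for $\Gamma$ finds a minimizer of $L(S)$. With running sums for $A$ and $\pi$, all of this takes $O(mM^2)$ operations. ∎

### A.2. Proof of Theorem 4.2

The complexity bound follows from Lemma 4.1. Let $\Phi_t=\sum_Se^{-\eta L_t(S)}$. The estimates are nonnegative, and $e^{-y}\le1-y+y^2/2$ for $y\ge0$. Together with $\ln(1+y)\le y$, this gives
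$$\ln\frac{\Phi_{t+1}}{\Phi_t}\le-\eta\sum_SP_t(S)\widehat\ell_t(S)+\frac{\eta^2}2\sum_SP_t(S)\widehat\ell_t(S)^2.$$
Let $S^*$ be optimal in hindsight. There are at most $M^m$ sets, so $\Phi_1\le M^m$. Also $\Phi_{T+1}\ge e^{-\eta L_{T+1}(S^*)}$. Summing over $t$ yields
$$\sum_t\sum_SP_t(S)\widehat\ell_t(S)-\sum_t\widehat\ell_t(S^*)\le\frac{m\ln M}\eta+\frac\eta2\sum_t\sum_SP_t(S)\widehat\ell_t(S)^2.\tag{5}$$

Write $\mathbb E_t$ for expectation given the past. Under bandit feedback, (1) shows that $\widehat\ell_t(k,s)$ equals $\ell_t(k,s)/\pi_t(k,s)$ when $S_t[k]=s$, and is zero otherwise. Every set has positive probability, so $\mathbb E_t\widehat\ell_t(S)=\ell_t(S)$ for every $S$, in both feedback models. The left side of (5) therefore has expectation $\mathsf{REG}$.

It remains to find a bound $G$ on $\mathbb E_t\sum_SP_t(S)\widehat\ell_t(S)^2$. Under full information, $G=M^2$ works. Under bandit feedback, Cauchy–Schwarz over the $M$ units gives
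$$\mathbb E_t\sum_SP_t(S)\widehat\ell_t(S)^2\le M\sum_{k,s}\pi_t(k,s)\,\mathbb E_t\big[\widehat\ell_t(k,s)^2\big]=M\sum_{k,s}\ell_t(k,s)^2,$$
where the sums run over the pairs with $\pi_t(k,s)>0$. There are at most $M^2$ such pairs, because $S[1]\in[M]$ and $S[k]\in\{k,\dots,M+1\}$ for $k\ge2$. So $G=M^3$ works.

Taking $\eta=\sqrt{2m\ln M/(TG)}$ in (5) gives $\mathsf{REG}\le\sqrt{2mTG\ln M}$. ∎

### A.3. Proof of Theorem 4.3

Take $\mathbf v=(1,\frac12,\dots,\frac12)$ again. Put $h=\lfloor M/2\rfloor$ and
$$\rho=\frac{W_h}{W_M}=\frac{h+1}{M+1}\in\Big[\frac12,\frac23\Big].$$
Independently in each round, all $K$ competing bids equal $0$ with probability $\rho$, and they all equal $w_h$ otherwise.

The strategy $\mathbf b_{\{s\}}$ always earns $W_s\le W_h$ if $s\le h$. If $s>h$, it wins only against zero bids, and its expected value is $\rho W_s\le W_h$. Hence every learner earns at most $TW_h$ in expectation.

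Let $B$ count the rounds with zero bids, and put $X=B-\rho T$. The choices $s=h$ and $s=M$ earn $TW_h$ and $BW_M=TW_h+XW_M$, respectively. Since $\mathbb EX=0$,
$$\mathbb E[\mathsf{REG}]\ge W_M\,\mathbb E\max\{X,0\}=\frac{M+1}4\,\mathbb E|X|.$$

With $\sigma^2=\rho(1-\rho)\ge2/9$, the binomial moments are
$$\mathbb EX^2=T\sigma^2,\qquad\mathbb EX^4=3T^2\sigma^4+T\sigma^2(1-6\sigma^2)\le3T^2\sigma^4.$$
Hölder's inequality gives
$$\mathbb E|X|\ge\frac{(\mathbb EX^2)^{3/2}}{(\mathbb EX^4)^{1/2}}\ge\sqrt{\frac{2T}{27}}.$$
Since $\frac14\sqrt{2/27}>\frac1{15}$, the theorem follows. ∎
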